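\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\ark}{\widetilde{\mathbf R}}
\newcommand{\la}{\mathbf a}
\newcommand{\lb}{\mathbf b}
\newcommand{\lp}{\mathbf p}
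\newcommand{\lv}{\mathbf v}
\newcommand{\lV}{\mathbf V}
\newcommand{\lB}{\mathbf B}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal border rank of Kronecker powers is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether some Kronecker power of a given concise tensor has minimal border rank, even in one fixed format $\BC^a\ot\BC^b\ot\BC^c$. More precisely, every recursively enumerable set of positive integers is the set of positive parameters at which a suitable rational curve of concise tensors has such a power. Consequently this property cannot be described by polynomial equations and inequalities, and it is undecidable whether the infimum defining the asymptotic rank is attained. The proof uses a new normal form for minimal border rank decompositions, and a reduction from noncommutative deformations of point configurations to border rank that controls all Kronecker powers at once.
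\end{abstract}

\maketitle

\section{Introduction}

This paper studies a classification problem that comes from the complexity of matrix multiplication and belongs to the geometry of secant varieties.

Let $A,B,C$ be complex vector spaces of dimensions $a,b,c$, with $a,b\le c$. The \emph{border rank} $\ur(T)$ of $T\in A\ot B\ot C$ is the least $r$ for which $T$ is a limit of sums of $r$ decomposable tensors. We call $T$ \emph{concise} if the maps $A^*\to B\ot C$, $B^*\to A\ot C$ and $C^*\to A\ot B$ that it defines are injective. In that case $\ur(T)\ge c$, and $T$ has \emph{minimal border rank} if equality holds. The \emph{Kronecker product} $T\bt T'$ is $T\ot T'$ viewed as a tensor in $(A\ot A')\ot(B\ot B')\ot(C\ot C')$. The \emph{asymptotic rank} of $T$ is
\begin{equation}\label{eq:ark}
\ark(T)=\inf_{N\ge1}\ \ur(T^{\bt N})^{1/N}.
\end{equation}

The classification of tensors of minimal border rank is Problem~15.2 in \cite{BCS}. Jelisiejew, Landsberg and Pal \cite{JLP} found their equations for $a=b=c\le5$, and proposed deformation theory as the way to go further. Strassen's laser method, the main application of these tensors, only uses their high Kronecker powers. For that purpose it is enough that \emph{some} power has minimal border rank. We call a concise tensor with this property \emph{eventually minimal}. Among concise tensors of a fixed format,
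\[
\{\ur(T)=c\}\ \subseteq\ \{T\text{ eventually minimal}\}\ \subseteq\ \{\ark(T)=c\}.
\]
The left set is Zariski closed by definition, and the right one by a theorem of Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ}. One might therefore expect equations for the middle set, or at least a bound on the power that has to be examined. We show that neither exists, and that the classification problem for the middle set is algorithmically unsolvable.

\subsection{Results on Kronecker powers}

\begin{theorem}\label{main}
Let $E$ be a recursively enumerable set of positive integers. There are integers $a,b\le c$ and an $a\times b\times c$ tensor $T(t)$ with entries in $\BQ(t)$ with the following property. For every real $t>0$ the tensor $T(t)$ is defined and concise, and the following are equivalent:
\begin{enumerate}
\item $t\in E$;
\item $T(t)^{\bt N}$ has minimal border rank for some $N\ge1$;
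\item $T(t)^{\bt N}$ has minimal border rank for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

The hypothesis on $E$ is necessary. Border rank is computable by elimination theory, so the integers satisfying (2) always form a recursively enumerable set.

\begin{corollary}\label{cor:undec}
There is a format $\BC^a\ot\BC^b\ot\BC^c$ in which the following hold.
\begin{enumerate}
\item No algorithm decides whether a concise tensor with integer entries is eventually minimal.
\item For eventually minimal integer tensors $T$, the least $N$ with $\ur(T^{\bt N})=c^N$ is not bounded by any computable function of $T$.
\item The set of eventually minimal tensors is not semialgebraic. In particular it is not constructible.
\end{enumerate}
\end{corollary}

The problem stays undecidable when the asymptotic rank is known in advance.

\begin{corollary}\label{cor:attain}
In the same format, no algorithm decides, for concise integer tensors promised to satisfy $\ark(T)=c$, whether the infimum \eqref{eq:ark} is attained.
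\end{corollary}

\subsection{Configurations and their use}\label{sec:conf}

Put $\cO=\BC[[\ep]]$. A \emph{test ring} is a matrix ring $R=M_k(\cO)$ or $R=M_k(\cO/\ep^n)$. For a complex vector space $V$ let $V_R=V\ot R$, a right $R$-module. A \emph{lift} of $v\in V$ is an element of $V_R$ congruent to $v\ot1$ modulo $\ep$. A \emph{lift} of a subspace is a submodule generated by lifts of the vectors in a basis of that subspace.

\begin{definition}
A \emph{configuration} consists of:
\begin{enumerate}
\item a vector space $V$ and a finite spanning set $\Pi\subset V$ of nonzero, pairwise non-proportional vectors;
\item finitely many subspaces $V_\nu\subseteq V$, the \emph{flats}, with $\bigcap_\nu V_\nu=0$, such that each $\Pi\cap V_\nu$ is a circuit (a minimal dependent set) spanning $V_\nu$;
\item a distinguished flat $V_*$, a point $p_*\in\Pi\cap V_*$, and a vector $e\in V\setminus V_*$.
\end{enumerate}
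A \emph{realization over $R$ with defect $w\in\ep R$} is a choice of lifts $\lp$ of all $p\in\Pi$ and $\lV_\nu$ of all flats such that $\lp\in\lV_\nu$ whenever $p\in V_\nu$, except that for the pair $(p_*,V_*)$ we require instead
\[
\lp_*-e\ot w\in\lV_* .
\]
\end{definition}

Thus a realization keeps all incidences but one, and the defect measures the failure of that one. Let $I_k\in\BC^1\ot\BC^k\ot\BC^k$ denote the identity matrix.

\begin{theorem}\label{transfer}
To every configuration one can explicitly associate a concise tensor $T\in A\ot B\ot C$, with $\dim A,\dim B\le\dim C$, such that for every $k\ge1$:
\begin{enumerate}
\item[(a)] If there is a realization over $M_k(\cO)$ whose defect has nonzero determinant, then $T^{\bt N}\bt I_k$ has minimal border rank for all $N\ge1$.
\item[(b)] If $T^{\bt N}\bt I_k$ has minimal border rank for some $N\ge1$, then for some $n$ there is a realization over $M_k(\cO/\ep^n)$ with nonzero defect.
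\end{enumerate}
\end{theorem}

Part (b) is the main step. It applies to every border rank decomposition of every power, with no assumption on the order of approximation and no compatibility with the product structure.

\begin{example}
Proposition~\ref{staudt} turns the equation $w=xy-yx$ into a configuration. For $k=1$ its defect always vanishes, so no power of the associated tensor $T$ has minimal border rank. For $k=2$ the commutator can be $\operatorname{diag}(\ep^2,-\ep^2)$, so $T\bt I_2$ has minimal border rank.
\end{example}

The tensors in Theorem~\ref{main} have the form $T\bt I_2$. Their $N$-th power is $T^{\bt N}\bt I_{2^N}$, so it can encode matrices of size $2^N$.

\subsection{Previous work}

The classification in small cubic formats is due to \cite{JLP} and to Jagie\l\l a and Jelisiejew \cite{JJ1}; see \cite{JJ2} for the role of minimal border rank tensors in the study of all secant varieties. Strict submultiplicativity of border rank under Kronecker squares, as a way to improve the laser method, is studied in \cite{CGLV}. Coppersmith and Winograd \cite{CW} proved that the infimum \eqref{eq:ark} is not attained for square matrix multiplication. Many-copy and catalytic conversions of tensors appear in \cite{CCDJW}. Shitov \cite{Shitov} showed that tensor rank over $\BZ$ is undecidable. That result depends on the arithmetic of the base ring, whereas we work over $\BC$, where each individual border rank is computable.

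We borrow several ideas. Border rank decompositions whose limit points are linearly dependent are discussed in \cite{BB,LM}. The use of commuting matrices in \S\ref{sec:normal} is in the spirit of \cite{JLP}. Encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mnev}. Its matrix version, including the use of graphs with edges labelled by group elements, is developed in \cite{KPY,KY}, and K\"uhne and Yashfe \cite{KY} used it to prove that multilinear representability of matroids is undecidable. Here we need an infinitesimal form of that encoding, and a way to recover incidences from limits of tensors.

\subsection{Open questions and future directions}

\subsubsection{The cubic format}
Our tensors do not have $a=b=c$. Padding them with zeros shows that it is undecidable whether $T\in\BC^m\ot\BC^m\ot\BC^m$ satisfies $\ur(T^{\bt N})\le m^N$ for some $N$, but the padded tensors are not concise. We have not proved Corollary~\ref{cor:undec} for concise tensors of cubic format, or for structure tensors of algebras. Does it hold for them?

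\subsubsection{Small formats}
The format in Corollary~\ref{cor:undec} is large. What is the smallest format in which the eventually minimal tensors do not form a constructible set?

\subsubsection{The value of the asymptotic rank}
Corollary~\ref{cor:attain} concerns attainment of the infimum. Our method does not show that its value is uncomputable.

\subsection{Overview}

In \S\ref{sec:normal} we prove the normal form. In \S\ref{sec:tensor} we construct the tensor of a configuration, and in \S\ref{sec:transfer} we prove Theorem~\ref{transfer}. In \S\ref{sec:eq} we pass from Diophantine equations to configurations. Theorem~\ref{main} and its corollaries are deduced in \S\ref{sec:end}.

\subsection{Definitions/Notation}\label{sec:not}

We write $\BN=\{0,1,2,\dots\}$, $K=\BC((\ep))$, and $\spn{\,\cdot\,}$ for linear span. A bar denotes reduction modulo $\ep$. The \emph{limit} of a $K$-subspace $\cE\subseteq V\ot K$ is the reduction of $\cE\cap(V\ot\cO)$; it has dimension $\dim_K\cE$. We write $S\trianglerighteq T$ if $S$ degenerates to $T$. This relation is transitive and compatible with $\bt$.

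By the algebraic description of degeneration \cite[Ch.~20]{BCS}, a concise tensor $T$ has border rank $c=\dim C$ if and only if $T(C^*)\subseteq A\ot B$ is the limit of a $K$-subspace spanned by $c$ matrices of rank one.

By Nakayama's lemma, lifts of a basis of $V$ form a basis of $V_R$. Hence a lift $\mathbf U$ of a subspace $U$ is a free direct summand, and any elements of $\mathbf U$ that lift a basis of $U$ form a basis of $\mathbf U$. Also, if an element of $\mathbf U$ is divisible by $\ep^g$, then its coefficient of $\ep^g$ lies in $U\ot M_k(\BC)$.

For $\lb\in B_R$ and $\la\in A_R$ define $\lb\la\in A\ot B\ot R$ by $(b\ot X)(a\ot Y)=a\ot b\ot XY$. When $R=M_k(\cO)$, an element of $A\ot B\ot R$ has $k$ \emph{columns}, which lie in $A\ot B\ot\cO^k$.

\section{A normal form for minimal border rank decompositions}\label{sec:normal}

\begin{definition}
A subspace $L\subseteq A\ot B$ is \emph{pointed} if, up to scale, it contains exactly $\dim L$ matrices of rank one, say $\gamma_s=a_s\ot b_s$ for $s\in\Gamma$, and
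\begin{equation}\label{eq:reduced}
L\cap(a_s\ot B+A\ot b_s)=\spn{\gamma_s}\qquad\text{for all }s\in\Gamma.
\end{equation}
\end{definition}

Equivalently, $\mathbb P L$ meets the Segre variety in a finite reduced scheme of degree $\dim L$. The $\gamma_s$ are allowed to be linearly dependent. For $\Delta\subseteq\Gamma$ we write $\spn\Delta=\spn{\gamma_s: s\in\Delta}$.

\begin{lemma}\label{product}
If $L\subseteq A\ot B$ and $L'\subseteq A'\ot B'$ are pointed, then so is $L\ot L'\subseteq(A\ot A')\ot(B\ot B')$. Its rank one matrices are the multiples of the $\gamma_s\ot\gamma'_{s'}$.
\end{lemma}

\begin{proof}
Let $0\ne x\ot y\in L\ot L'$. For $(\alpha,\beta)$ in a dense open subset of $A'^*\times B'^*$, the contraction $x(\alpha)\ot y(\beta)$ is a rank one element of $L$. This subset is irreducible, so the contraction is always a multiple of the same $\gamma_s$. Thus $x\ot y=\gamma_s\ot\gamma'$, where $\gamma'\in L'$ has rank one.

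Let $Q=a_s\ot B+A\ot b_s$, and let $Q'$ be the analogous space for $\gamma'_{s'}$. The analogous space for $\gamma_s\ot\gamma'_{s'}$ lies in $Q\ot Q'$. Since $(L\ot L')\cap(Q\ot Q')=(L\cap Q)\ot(L'\cap Q')$, condition \eqref{eq:reduced} follows.
\end{proof}

\begin{proposition}[normal form]\label{normal}
Let $L$ be pointed. Suppose that $L\ot\BC^k\subseteq A\ot(B\ot\BC^k)$ is the limit of a $K$-subspace $\cE$ spanned by $k\dim L$ matrices of rank one. Then there are lifts $\la_s$ of $a_s$ and $\lb_s$ of $b_s$ over $M_k(\cO)$ such that the columns of the elements $\lb_s\la_s$, $s\in\Gamma$, form a basis of $\cE$.
\end{proposition}

\begin{proof}
The rank one matrices $x_i\ot y_i$ form a basis of $\cE$. Scale them so that $x_i$ and $y_i$ have entries in $\cO$ and nonzero reductions. Then $\bar x_i\ot\bar y_i\in L\ot\BC^k$. As in Lemma~\ref{product}, it lies in $\gamma_s\ot\BC^k$ for a unique $s$.

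Fix $s$. Let $\cE_s$ be the $K$-span of the corresponding terms, and let $\Lambda_s=\cE_s\cap(A\ot B\ot\cO^k)$. Choose a basis $u_0=a_s,u_1,\dots,u_n$ of $A$, and rescale these terms so that $x_i=u_0+\sum_{j\ge1}x_{ij}u_j$ with $x_{ij}\in\ep\cO$. Let $D_j$ be the endomorphism of $\cE_s$ that multiplies $x_i\ot y_i$ by $x_{ij}$. Let $\beta\colon\cE_s\to B\ot K^k$ be the coefficient of $u_0$. The $D_j$ commute, and
\begin{equation}\label{eq:D}
v=a_s\ot\beta(v)+\sum_{j\ge1}u_j\ot\beta(D_jv)\qquad\text{for all }v\in\cE_s.
\end{equation}

We do not yet know that the $D_j$ preserve $\Lambda_s$. Let $U$ be the largest $\cO$-submodule of $\Lambda_s$ preserved by all of them. It contains the terms $x_i\ot y_i$ spanning $\cE_s$, so it has full rank. The $D_j$ act nilpotently on $\bar U=U/\ep U$, because their eigenvalues lie in $\ep\cO$. Let $\Sigma\subseteq\bar U$ be their common kernel, and let $\iota\colon\bar U\to L\ot\BC^k$ be induced by reduction.

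The map $\iota$ is injective on $\Sigma$. Indeed, suppose $v\in U$ satisfies $v\in\ep\Lambda_s$ and $D_jv\in\ep U$ for all $j$. Then $U+\cO\ep^{-1}v$ is a submodule of $\Lambda_s$ preserved by the $D_j$, so $v\in\ep U$.

We claim that $\Sigma=\bar U$. Otherwise there is $v\in\bar U\setminus\Sigma$ with $D_jv\in\Sigma$ for all $j$. By \eqref{eq:D} we have $\iota(D_jv)=a_s\ot\bar\beta(D_jv)$, so \eqref{eq:reduced} gives $\bar\beta(D_jv)\in b_s\ot\BC^k$. Now \eqref{eq:D} shows that
\[
\iota(v)\in(a_s\ot B+A\ot b_s)\ot\BC^k ,
\]
and \eqref{eq:reduced} gives $\iota(v)\in\gamma_s\ot\BC^k$. Hence $\bar\beta(D_jv)=0$, that is, $\iota(D_jv)=0$, for all $j$. Injectivity on $\Sigma$ gives $D_jv=0$, a contradiction.

So $\iota$ is injective. It follows that $U=\Lambda_s$, that $D_j\Lambda_s\subseteq\ep\Lambda_s$, and, by \eqref{eq:D} and \eqref{eq:reduced}, that the limit of $\cE_s$ lies in $\gamma_s\ot\BC^k$. In particular $\dim\cE_s\le k$. Since $\sum_s\dim\cE_s=k\dim L=k|\Gamma|$, equality holds for every $s$.

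Choose a basis of $\Lambda_s$ reducing to the standard basis of $\gamma_s\ot\BC^k$. In this basis $\beta$ is a lift $\lb_s$ of $b_s$, and $\la_s=a_s\ot1+\sum_ju_j\ot D_j$ is a lift of $a_s$. By \eqref{eq:D} the chosen basis consists of the columns of $\lb_s\la_s$.
\end{proof}

\section{The tensor associated to a configuration}\label{sec:tensor}

\subsection{Construction}

Fix a configuration. Adjoin new basis vectors to $V$ to form
\[
B=V\oplus\spn{r_2,r_3}\oplus\bigoplus_\nu\spn{g_\nu,g'_\nu}\oplus\spn{f,f'},
\qquad
B_\nu=V_\nu\oplus\spn{r_2,r_3}\oplus\spn{g_\nu,g'_\nu},
\]
and put $r_1=r_2+r_3$. Give $B_\nu$ the basis $(b_{\nu j})_j$ consisting of $b_{\nu1}=g_\nu$, $b_{\nu2}=g'_\nu$ and the vectors $g_\nu+v$, where $v$ runs over $r_2$, $r_3$ and all but one of the points of $\Pi\cap V_\nu$. Let $(b_{\nu j}^*)_j$ be the dual basis. Put
\[
P_\nu=\Big\{\,b_{\nu j}+b_{\nu j'}+\sum_lb_{\nu l}\ :\ j\le j'\,\Big\}.
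\]
These are the vertices and edge midpoints of a simplex spanning an affine hyperplane that misses the origin. Hence no nonzero quadratic form on $B_\nu$ vanishes on $P_\nu$. Set
\[
P=\Pi\cup\{r_1,r_2,r_3\}\cup\bigcup_\nu P_\nu,
\qquad\text{so that}\qquad
P\cap B_\nu=(\Pi\cap V_\nu)\cup\{r_1,r_2,r_3\}\cup P_\nu .
\]

Let $A$ have a basis $(a_p)_{p\in P}$. For $\Omega\in A\ot B$ write $\Omega=\sum_pa_p\ot\Omega_p$, and call $\Omega_p$ the \emph{row} of $\Omega$ at $p$. Define
\[
a_{\nu j}=\sum_{p\in P\cap B_\nu}b_{\nu j}^*(p)\,a_p,\qquad
\gamma_p=a_p\ot p,\qquad
\gamma_{\nu j}=a_{\nu j}\ot b_{\nu j}.
\]
Let $\Gamma$ be the set of all indices $p$ and $(\nu,j)$, and write $\gamma_s=a_s\ot b_s$ for $s\in\Gamma$. The vectors $b_s$ are pairwise non-proportional. Let $\Gamma_\nu\subset\Gamma$ consist of $P\cap B_\nu$ and the indices $(\nu,j)$ for the given $\nu$. It supports the linear relation
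\begin{equation}\label{eq:rho}
\rho_\nu:\qquad\sum_{p\in P\cap B_\nu}\gamma_p-\sum_j\gamma_{\nu j}=0 .
\end{equation}

Choose distinct points $q_\nu,q'_\nu\in P_\nu$ and put
\[
W_\nu=a_{r_1}\ot f+a_{q_\nu}\ot f+a_{q'_\nu}\ot f'+
\begin{cases}a_{p_*}\ot e&\text{if }\nu=*,\\ 0&\text{otherwise.}\end{cases}
\]
Finally, let $L\subseteq A\ot B$ be spanned by all the $\gamma_s$ and $W_\nu$. Put $C=L^*$, and let $T\in A\ot B\ot C$ be the tensor given by the inclusion $L\subseteq A\ot B$.

In a minimal border rank decomposition, each relation $\rho_\nu$ will have to fail in the direction $W_\nu$. The summand $a_{r_1}\ot f$, common to all $W_\nu$, will force all these failures to occur at the same order.

\subsection{The space $L$ is pointed}

For $\Omega=\sum_p\mu_p\gamma_p+\sum_{\nu,j}z_{\nu j}\gamma_{\nu j}$, let $Z_\nu$ be the endomorphism of $B_\nu$ with $Z_\nu b_{\nu j}=z_{\nu j}b_{\nu j}$. Then
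\begin{equation}\label{eq:rows}
\Omega_p=\mu_pp+\sum_{\nu:\ p\in B_\nu}Z_\nu p .
\end{equation}

\begin{lemma}\label{diag}
Let $H\subset B_\nu$ have codimension at least two, and suppose $\Omega_p\in H$ for all $p\in P_\nu$. After adding a multiple of $\rho_\nu$ to the coefficients of $\Omega$, we have $z_{\nu j}=0$ whenever $b_{\nu j}\notin H$.
\end{lemma}

\begin{proof}
Let $\pi\colon B_\nu\to B_\nu/H$ be the projection. By \eqref{eq:rows}, the quadratic map $p\mapsto\pi(p)\wedge\pi(Z_\nu p)$ vanishes on $P_\nu$, hence everywhere. As $\pi$ has rank at least two, $\pi Z_\nu=\mu\pi$ for a scalar $\mu$. Adding $\mu\rho_\nu$ replaces $Z_\nu$ by $Z_\nu-\mu$, whose image lies in $H$.
\end{proof}

\begin{lemma}\label{plane}
The $\rho_\nu$ form a basis of the linear relations among the $\gamma_s$. Moreover, if $H\subset B$ has dimension at most two, then:
\begin{enumerate}
\item $\spn\Gamma\cap(A\ot H)$ is spanned by the $\gamma_s$ with $b_s\in H$;
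\item the vectors $a_s$ with $b_s\in H$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\in\spn\Gamma\cap(A\ot H)$. Since $\dim B_\nu\ge4$, Lemma~\ref{diag} applies to $H\cap B_\nu$ for every $\nu$. So we may assume that $z_{\nu j}=0$ unless $b_{\nu j}\in H$. Then \eqref{eq:rows} gives $\mu_pp\in H$ for all $p$, which proves (1). The case $H=0$ of this argument shows that the $\rho_\nu$ span all relations. They are independent because only $\rho_\nu$ involves $\gamma_{\nu1}$.

For (2), suppose $\sum\mu_pa_p+\sum z_{\nu j}a_{\nu j}=0$, with sums over the indices $s$ such that $b_s\in H$. The coefficients of the $a_p$ with $p\in P_\nu\setminus H$ show that $\zeta=\sum_jz_{\nu j}b_{\nu j}^*$ vanishes on $P_\nu\setminus H$. If $\zeta'\ne0$ is a linear form on $B_\nu$ vanishing on $H\cap B_\nu$, then $\zeta\zeta'$ vanishes on $P_\nu$. So $\zeta=0$. Thus all $z_{\nu j}$ vanish, and then so do all $\mu_p$.
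\end{proof}

\begin{proposition}\label{pointed}
The space $L$ is pointed, with rank one matrices $\gamma_s$, $s\in\Gamma$. The $W_\nu$ form a basis of $L/\spn\Gamma$. The tensor $T$ is concise, and $\dim A,\dim B\le\dim C=|\Gamma|$.
\end{proposition}

\begin{proof}
Let $\Omega\in L$ be congruent to $\sum c_\nu W_\nu$ modulo $\spn\Gamma$. Its component in $A\ot\spn{f,f'}$ is
\[
\sum_\nu c_\nu(a_{r_1}+a_{q_\nu})\ot f+\sum_\nu c_\nu a_{q'_\nu}\ot f',
\]
which has rank two unless all $c_\nu$ vanish. So the $W_\nu$ are independent modulo $\spn\Gamma$. There is one $W_\nu$ for each $\rho_\nu$, so $\dim L=|\Gamma|$ by Lemma~\ref{plane}.

Suppose $\Omega\in L$ has rank one, or has the form $a_s\ot y+x\ot b_s$. Then the displayed component has rank at most one, so $\Omega\in\spn\Gamma$. In the first case Lemma~\ref{plane}(1), with $\dim H=1$, shows that $\Omega$ is a multiple of one $\gamma_s$. In the second case take $H=\spn{b_s,y}$ and write $\Omega=\sum_{b_u\in H}x_u\gamma_u$. Modulo $b_s$ this becomes $\sum_{u\ne s}x_ua_u\ot[b_u]=a_s\ot[y]$, with all $[b_u]\ne0$. Lemma~\ref{plane}(2) gives $x_u=0$ for $u\ne s$. Thus $L$ is pointed.

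The $a_p$ span $A$, and the rows of elements of $L$ span $B$, so $T$ is concise. The inequalities follow from $|\Gamma|=|P|+\sum_\nu\dim B_\nu$.
\end{proof}

\subsection{Elements of $L$ near one flat}

Put $A_\nu=\spn{a_p:p\in P\cap B_\nu}$ and $\Theta_\nu=A_\nu\ot B+A\ot B_\nu$.

\begin{lemma}\label{theta}
$L\cap\Theta_\nu=\spn{\Gamma_\nu}\oplus\spn{W_\nu}$.
\end{lemma}

\begin{proof}
The right side lies in $L\cap(A_\nu\ot B)$. Conversely, let $\Omega\in L\cap\Theta_\nu$, so that $\Omega_p\in B_\nu$ for all $p\notin B_\nu$. For $\nu'\ne\nu$, the $f'$-coordinate of the row at $q'_{\nu'}$ shows that $W_{\nu'}$ does not occur in $\Omega$. After subtracting a multiple of $W_\nu$ we may thus assume $\Omega\in\spn\Gamma$.

For $\nu'\ne\nu$, the rows at the points of $P_{\nu'}$ lie in $H=B_{\nu'}\cap B_\nu\subseteq V\oplus\spn{r_2,r_3}$. This space has codimension at least two in $B_{\nu'}$ and contains no $b_{\nu'j}$. By Lemma~\ref{diag} we may assume $Z_{\nu'}=0$ for all $\nu'\ne\nu$. For $p\notin B_\nu$, equation \eqref{eq:rows} now gives $\mu_pp\in B_\nu$, so $\mu_p=0$.
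\end{proof}

\section{Proof of Theorem~\ref{transfer}}\label{sec:transfer}

Throughout this section $R=M_k(\cO)$.

\subsection{From realizations to degenerations}

Take a realization over $R$ with $\det w\ne0$. For $p\in\Pi\cap V_\nu$ put $\lp^\nu=\lp-(W_\nu)_p\ot w$. By the definition of a realization, $\lp^\nu\in\lV_\nu$.

Fix $\nu$ and a point $p_0\in\Pi\cap V_\nu$, taking $p_0=p_*$ if $\nu=*$. Write $p_0=\sum\kappa_pp$, where the sum is over the other points of the circuit; all $\kappa_p$ are nonzero. The corresponding $\lp^\nu$ form a basis of $\lV_\nu$. Hence
\[
\lp_0^\nu=\sum\kappa_p\,\lp^\nu\lambda_{p\nu}\qquad\text{with }\lambda_{p\nu}\in1+\ep R .
\]
Put $\lambda_{p\nu}=1$ for all remaining $p\in P\cap B_\nu$, including $p_0$. There is then a $\BC$-linear map $\varphi_\nu\colon B_\nu\to B_R$ that sends each $p\in\Pi\cap V_\nu$ to $\lp^\nu\lambda_{p\nu}$ and fixes $r_2,r_3,g_\nu,g'_\nu$. It is congruent to the inclusion modulo $\ep$.

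Define lifts of the $b_s$ as follows:
\begin{gather*}
\lb_p=\lp\quad(p\in\Pi),\qquad \lb_{r_1}=r_1+f\ot w,\qquad \lb_{r_2}=r_2,\qquad \lb_{r_3}=r_3,\\
\lb_p=\varphi_\nu(p)+(W_\nu)_p\ot w\quad(p\in P_\nu),\qquad \lb_{\nu j}=\varphi_\nu(b_{\nu j}).
\end{gather*}
For every $p\in P\cap B_\nu$ we have $\lb_p\lambda_{p\nu}=\varphi_\nu(p)+(W_\nu)_p\ot w$. Applying $\varphi_\nu$ to the second factor of \eqref{eq:rho} therefore gives
\[
\sum_{p\in P\cap B_\nu}a_p\ot\lb_p\lambda_{p\nu}-\sum_ja_{\nu j}\ot\lb_{\nu j}=W_\nu\ot w .
\]

Let $\cE$ be the $K$-span of the columns of all $a_s\ot\lb_s$. Since $w$ is invertible over $K$, the space $\cE$ contains $W_\nu\ot K^k$ for every $\nu$. Its limit also contains every $\gamma_s\ot\BC^k$. As $\dim\cE\le k|\Gamma|=k\dim L$, the limit equals $L\ot\BC^k$.

Let $(e_s)$ be the standard basis of $\BC^\Gamma$, and let $S=\sum_sa_s\ot e_s\ot e_s$. Apply the map $(\lb_s)_s\colon\BC^\Gamma\ot K^k\to B\ot K^k$ to the second factor of $S\bt I_k$. The resulting tensor has space of slices $\cE$. After a change of basis over $K$ in the third factor, it has entries in $\cO$ and reduces to $T\bt I_k$. So $S\bt I_k\trianglerighteq T\bt I_k$.

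The factor $I_k$ appears on both sides, so it can be used again:
\[
S^{\bt N}\bt I_k\ \trianglerighteq\ S^{\bt(N-1)}\bt T\bt I_k\ \trianglerighteq\ \cdots\ \trianglerighteq\ T^{\bt N}\bt I_k .
\]
The first tensor has rank at most $k|\Gamma|^N$, which is the third dimension of the last. This proves (a).

\subsection{The first order at which a relation fails}

Now assume that $T^{\bt N}\bt I_k$ has minimal border rank. By Lemma~\ref{product} and Propositions~\ref{normal} and~\ref{pointed}, there are lifts $\la_s\in(A^{\ot N})_R$ and $\lb_s\in(B^{\ot N})_R$, for $s\in\Gamma^N$, such that the columns of the elements $\Psi_s=\lb_s\la_s$ form a basis of a space $\cE$ with limit $L^{\ot N}\ot\BC^k$.

Let $\Lambda$ be the module of elements of $\cE$ with entries in $\cO$. For $\Delta\subseteq\Gamma^N$ let $\Lambda_\Delta$ be the $\cO$-span of the columns of the $\Psi_s$ with $s\in\Delta$, and put $\Lambda'=\Lambda_{\Gamma^N}$. Call $\Delta$ a \emph{basis} if $(\gamma_s)_{s\in\Delta}$ is a basis of $\spn\Gamma^{\ot N}$.

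\begin{lemma}\label{order}
There is $h\ge1$ such that, for every basis $\Delta$,
\[
\Lambda'\subseteq\Lambda_\Delta+\ep^h\Lambda
\qquad\text{and}\qquad
\Lambda'\not\subseteq\Lambda_\Delta+\ep^{h+1}\Lambda .
\]
\end{lemma}

\begin{proof}
The module $\Lambda/\Lambda'$ has finite length, and it is nonzero because $\spn\Gamma\ne L$. Write it as $\bigoplus_l\cO/\ep^{h_l}$ with $h_l\ge1$, and let $h=\min h_l$. For a basis $\Delta$, the module $F=\Lambda/\Lambda_\Delta$ is free and $F'=\Lambda'/\Lambda_\Delta$ lies in $\ep F$. So the elementary divisors of $F'\subseteq F$ are exactly the $\ep^{h_l}$.
\end{proof}

A \emph{line} in $\Gamma^N$ is a subset obtained by fixing all coordinates but one. The copies of the $\rho_\nu$ on all lines span the linear relations among the $\gamma_s$, $s\in\Gamma^N$. This follows from Lemma~\ref{plane} and the usual description of the kernel of a tensor product of linear maps.

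Fix a line and identify it with $\Gamma$. After reordering the factors, its rank one matrices are $\gamma_s\ot\gamma'$, $s\in\Gamma$, where $\gamma'=a'\ot b'$ is a fixed rank one element of $L^{\ot(N-1)}$. (For $N=1$ take $a'=b'=1$.) Let $\lB_\nu\subseteq(B^{\ot N})_R$ be generated by the $\lb_{\nu j}$ on this line. It is a lift of $B_\nu\ot b'$.

\begin{lemma}\label{fail}
For each $\nu$ there is a matrix $c_\nu\in M_k(\BC)$ with the following properties.
\begin{enumerate}
\item For all $p\in P\cap B_\nu$, the element $\lb_p-(W_\nu)_p\ot b'\ot\ep^hc_\nu$ lies in $\lB_\nu$ modulo $\ep^{h+1}$.
\item If $c_\nu=0$, there are $\lambda_s\in R$, $s\in\Gamma_\nu$, congruent modulo $\ep$ to the coefficients of $\rho_\nu$, such that the columns of $\sum_{s\in\Gamma_\nu}\Psi_s\lambda_s$ lie in $\ep^{h+1}\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=(A_\nu\ot a')\ot B^{\ot N}+A^{\ot N}\ot(B_\nu\ot b')$. This space lies in
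\[
\Theta_\nu\ot\big(a'\ot B^{\ot(N-1)}+A^{\ot(N-1)}\ot b'\big).
\]
By Lemmas~\ref{product} and~\ref{theta},
\begin{equation}\label{eq:Theta}
L^{\ot N}\cap\Theta\subseteq\big(\spn{\Gamma_\nu}\oplus\spn{W_\nu}\big)\ot\gamma' .
\end{equation}

Up to scale, $\rho_\nu$ is the only relation supported on $\Gamma_\nu$. So we can choose $J\subset\Gamma^N\setminus\Gamma_\nu$ such that $(\Gamma_\nu\setminus\{r_1\})\cup J$ is a basis. Applying Lemma~\ref{order} to the columns of $\Psi_{r_1}$ gives
\begin{equation}\label{eq:lift}
\sum_{s\in\Gamma_\nu}\Psi_s\lambda_s+\sum_{s\in J}\Psi_s\lambda_s=\ep^hY,
\end{equation}
where $\lambda_s\in R$, $\lambda_{r_1}=1$, and the columns of $Y$ lie in $\Lambda$. Reduction modulo $\ep$ shows that the $\bar\lambda_s$ are the coefficients of $\rho_\nu$. That is, $\bar\lambda_p=1$ for $p\in P\cap B_\nu$, $\bar\lambda_{\nu j}=-1$, and $\bar\lambda_s=0$ for $s\in J$.

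Let $\pi$ be the quotient map from $(B^{\ot N})_R$ onto the free module $(B^{\ot N})_R/\lB_\nu$. It kills the $\lb_{\nu j}$, so \eqref{eq:lift} becomes
\begin{equation}\label{eq:proj}
\sum_{p\in P\cap B_\nu}\pi(\lb_p)\la_p\lambda_p+\sum_{s\in J}\pi(\lb_s)\la_s\lambda_s=\ep^h\pi(Y).
\end{equation}

We claim that the elements $\pi(\lb_p)$, $p\in P\cap B_\nu$, and $\lambda_s$, $s\in J$, are all divisible by $\ep^h$. They are divisible by $\ep$. Suppose they are divisible by $\ep^g$ with $g<h$, and let $\eta_p$ and $\mu_s$ be their reductions after division by $\ep^g$. Then \eqref{eq:proj} gives
\[
\sum_p(a_p\ot a')\ot\eta_p+\bar\pi\Big(\sum_{s\in J}\gamma_s\ot\mu_s\Big)=0 .
\]
So $\sum_{s\in J}\gamma_s\ot\mu_s$ lies in $\Theta\ot M_k(\BC)$. It also lies in $\spn\Gamma^{\ot N}\ot M_k(\BC)$, and $W_\nu\notin\spn\Gamma$. By \eqref{eq:Theta} it therefore lies in $\spn{\Gamma_\nu}\ot\gamma'\ot M_k(\BC)$. The choice of $J$ forces all $\mu_s$ to vanish. The $a_p$ are independent, so all $\eta_p$ vanish too. The claim follows by induction on $g$.

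We may now absorb the sum over $J$ into $Y$, and so assume $\lambda_s=0$ for $s\in J$. Let $\eta_p$ be the reduction of $\ep^{-h}\pi(\lb_p)$. Then \eqref{eq:proj} gives
\[
\sum_p(a_p\ot a')\ot\eta_p=\bar\pi(\bar Y).
\]
So $\bar Y\in(L^{\ot N}\cap\Theta)\ot M_k(\BC)$. By \eqref{eq:Theta} there are $c_\nu,\mu_s\in M_k(\BC)$ with
\[
\bar Y=W_\nu\ot\gamma'\ot c_\nu+\sum_{s\in\Gamma_\nu}\gamma_s\ot\gamma'\ot\mu_s .
\]
The map $\bar\pi$ kills the last sum. Comparing rows gives $\eta_p=\bar\pi\big((W_\nu)_p\ot b'\ot c_\nu\big)$, which is (1). If $c_\nu=0$, replacing $\lambda_s$ by $\lambda_s-\ep^h\mu_s$ gives (2).
\end{proof}

\subsection{From decompositions to realizations}

Suppose that $c_\nu=0$ for all $\nu$ on all lines, and fix a basis $\Delta$. Consider the surjection $(\cO^k)^{\Gamma^N}\to\Lambda'$ given by the $\Psi_s$. Take the summands of its source indexed by $\Delta$, together with the columns of the tuples $(\lambda_s)$ from Lemma~\ref{fail}(2), extended by zero. They generate the source modulo $\ep$, hence they generate it. Thus $\Lambda'\subseteq\Lambda_\Delta+\ep^{h+1}\Lambda$, contrary to Lemma~\ref{order}.

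So we can fix a line on which some $c_\nu$ is nonzero. Pass to $R'=M_k(\cO/\ep^{h+1})$, and contract $B^{\ot(N-1)}$ with a functional that takes the value $1$ on $b'$. We obtain lifts $\lb_s\in B_{R'}$ of the $b_s$, $s\in\Gamma$, and lifts $\lB_\nu$ of the $B_\nu$, generated by the $\lb_{\nu j}$. By Lemma~\ref{fail}(1),
\begin{equation}\label{eq:inc}
\lb_p-(W_\nu)_p\ot\ep^hc_\nu\in\lB_\nu\qquad\text{for all }p\in P\cap B_\nu .
\end{equation}
In particular $\lb_{r_2},\lb_{r_3}\in\lB_\nu$ for all $\nu$.

We show that $c_\nu$ does not depend on $\nu$. Let $B'=V\oplus\bigoplus_\nu\spn{g_\nu,g'_\nu}\oplus\spn{f,f'}$, so that
\[
B_{R'}=\lb_{r_2}R'\oplus\lb_{r_3}R'\oplus B'_{R'} .
\]
Let $z$ be the component of $\lb_{r_1}$ in $B'_{R'}$. By \eqref{eq:inc}, $z-f\ot\ep^hc_\nu\in\lB_\nu$ for every $\nu$. If $z$ had order less than $h$, its leading coefficient would lie in $(B'\cap\bigcap_\nu B_\nu)\ot M_k(\BC)$. This space is zero, because $\bigcap_\nu V_\nu=0$. So $z=\ep^hz'$ with $z'\in B'\ot M_k(\BC)$, and $z'-f\ot c_\nu\in B_\nu\ot M_k(\BC)$. Thus every $c_\nu$ equals the $f$-coordinate of $z'$. Call this matrix $c$, and put $w=\ep^hc\ne0$.

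The elements $\lb_{r_2},\lb_{r_3},f,f'$ and all $\lb_{\nu1},\lb_{\nu2}$ generate a complement of $V_{R'}$ in $B_{R'}$. Let $\operatorname{pr}$ be the projection onto $V_{R'}$ along it. The module $\lB_\nu$ has a basis consisting of $\lb_{r_2},\lb_{r_3},\lb_{\nu1},\lb_{\nu2}$ and lifts of a basis of $V_\nu$. Hence $\lV_\nu=\operatorname{pr}(\lB_\nu)$ is a lift of $V_\nu$. For $p\in\Pi$ put $\lp=\operatorname{pr}(\lb_p)$. Applying $\operatorname{pr}$ to \eqref{eq:inc} shows that these lifts form a realization over $R'$ with defect $w$. This proves (b). \qed

\section{Configurations associated to Diophantine equations}\label{sec:eq}

\subsection{From noncommutative equations to configurations}

By a \emph{system} we mean finitely many polynomial equations with integer coefficients in noncommuting unknowns $\tau,w,x_1,\dots,x_m$, which hold whenever $\tau$ is a scalar and the other unknowns are zero. For real $t>0$, a \emph{solution near $t$} over a test ring $R$ is a solution with $\tau\in t+\ep R$ and all other unknowns in $\ep R$.

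\begin{proposition}\label{staudt}
For every system there are configurations $\cC_t$, $t>0$, with the following properties. The space $V$, the labels of the points and flats, and the incidences do not depend on $t$. The coordinates of the points and of $e$ are given by elements of $\BQ(t)$ without poles at $t>0$. For every test ring $R$:
\begin{enumerate}
\item a solution near $t$ over $R$ yields a realization of $\cC_t$ over $R$ with defect $w$;
\item if $w=0$ in all solutions near $t$ over $R$, then all realizations of $\cC_t$ over $R$ have defect zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a group.} Take $\tau$, $1+w$ and the $1+x_i$ as new unknowns. Their prescribed reductions are the positive numbers $t$ and $1$. By moving terms and adding $1$ to both sides, write every equation as an equality between two nonempty sums of monomials, with repetitions allowed.

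Introduce a new unknown for each partial sum with at least two terms. Its prescribed reduction is again positive, so it is a unit. It is defined by an equation $Z=M+M'$, where $M,M'$ are monomials. With two further unknowns $X,Y$, this equation is equivalent to
\[
X=Z^{-1}M,\qquad Y=Z^{-1}M',\qquad X+Y=1 .
\]

The multiplicative equations now present a group $\cG$, generated by the unknowns and independent of $t$. We also have disjoint \emph{marked pairs} $(X,Y)$ of generators, and an unmarked generator $X_*=1+w$. The prescribed reductions define a character $\xi\colon\cG\to\mathbb R_{>0}$. Its values are quotients of nonzero polynomials in $t$ with nonnegative integer coefficients. It satisfies $\xi(X_*)=1$, and $\xi(X)+\xi(Y)=1$ for each marked pair.

Solutions near $t$ correspond to homomorphisms $\chi\colon\cG\to R^\times$ such that
\begin{equation}\label{eq:chi}
\chi\equiv\xi\pmod\ep,\qquad \chi(X)+\chi(Y)=1\ \text{ for each marked pair}.
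\end{equation}
Under this correspondence $w=\chi(X_*)-1$.

\emph{Step 2: a simplicial complex.} Start with a vertex $0$. For each unmarked generator add vertices $j,l$ and edges $0j$, $jl$, $0l$, and represent the generator by the loop $0\to j\to l\to0$. For each marked pair add vertices $j,j',l$ and edges $0j$, $jl$, $0j'$, $j'l$, $0l$. Represent $X$ by $0\to j\to l\to0$ and $Y$ by $0\to j'\to l\to0$.

Attach a triangulated disc along each relator of $\cG$, using a collar of new vertices so that no new edge joins two old vertices. We get a connected simplicial complex with fundamental group $\cG$, where paths are composed from right to left. The vertices $j,j'$ of a marked pair are not adjacent.

A \emph{connection} assigns to each oriented edge $i\to j$ a unit $X_{ji}$, with $X_{ij}=X_{ji}^{-1}$ and $X_{li}=X_{lj}X_{ji}$ on every $2$-simplex. Products along loops define a homomorphism on $\cG$. Fix a spanning tree containing all edges at $0$. Every homomorphism comes from a unique connection that equals $1$ on this tree. Let $(\xi_{ji})$ be this connection for $\xi$.

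\emph{Step 3: the configuration.} Let $V$ have a basis $(v_i)$ indexed by the vertices. The set $\Pi$ consists of the $v_i$, one vector $v_{ij}=v_i-\xi_{ji}v_j$ for each edge, and one vector $v_{0jj'}=v_0-v_j-v_{j'}$ for each marked pair. Reversing an edge only rescales $v_{ij}$; we orient the edges listed in Step~2 as written there. The flats are the spans of the following sets:
\begin{enumerate}
\item[(F1)] $\{v_i,v_j,v_{ij}\}$ for each edge;
\item[(F2)] $\{v_{ij},v_{jl},v_{il}\}$ for each $2$-simplex;
\item[(F3)] $\{v_{0j},v_{j'},v_{0jj'}\}$ and $\{v_{0j'},v_j,v_{0jj'}\}$ for each marked pair;
\item[(F4)] $\{v_{0jj'},v_{jl},v_{j'l},v_{0l}\}$ for each marked pair;
\item[(F5)] $\{v_{0j},v_{jl},v_{0l}\}$ for the loop representing $X_*$.
\end{enumerate}
The flat (F5) is $V_*$, and with its notation $p_*=v_{0l}$ and $e=v_l$.

The points have distinct supports, and each listed set is a circuit. We check that no flat contains further points. For (F1) and (F3) this is immediate from the supports and coefficients. A flat of type (F2) or (F5) is a hyperplane in the span of three basis vectors, and its equation has nonzero coefficients. So it contains no $v_i$. It contains no $v_{0jj'}$, because $j,j'$ are not adjacent. The flat (F4) is the kernel of the functional with values $1,\xi(X),\xi(Y),1$ on $v_0,v_j,v_{j'},v_l$. This functional is nonzero on these four vectors and on $v_{0j}$ and $v_{0j'}$. Finally, the flats (F1) of the three edges of a triangle have zero intersection. So we have defined a configuration $\cC_t$.

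\emph{Step 4: realizations.} Given $\chi$ as in \eqref{eq:chi}, take its connection that equals $1$ on the tree. Put $\lv_{ij}=v_i-v_j\ot X_{ji}$ and lift the other points trivially. Lift each flat to the span of the lifts of all its listed points but the last. For (F1)--(F3) the last lift lies in this span. For (F4) and (F5) we have, respectively,
\[
\lv_{0jj'}+\lv_{jl}+\lv_{j'l}=\lv_{0l},
\qquad
\lv_{0j}+\lv_{jl}=\lv_{0l}-v_l\ot w .
\]
This proves (1).

Conversely, take any realization. The $\lv_i$ form a basis of $V_R$. By (F1), after multiplication by units congruent to $1$ we have $\lv_{ij}=\lv_i-\lv_jX_{ji}$ with $X_{ji}\equiv\xi_{ji}$. By (F2), the element $\lv_{il}$ is a combination of $\lv_{ij}$ and $\lv_{jl}$. Comparing coefficients gives $X_{li}=X_{lj}X_{ji}$. We thus have a connection, and a homomorphism $\chi\equiv\xi$.

By (F3), up to a unit, $\lv_{0jj'}=\lv_0-\lv_jX_{j0}-\lv_{j'}X_{j'0}$. By (F4), the element $\lv_{0l}$ is a combination of $\lv_{0jj'}$, $\lv_{jl}$ and $\lv_{j'l}$. Comparing coefficients gives
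\[
X_{l0}=X_{lj}X_{j0}+X_{lj'}X_{j'0},
\]
that is, $\chi(X)+\chi(Y)=1$. So $\chi$ satisfies \eqref{eq:chi}.

Under the hypothesis of (2) we get $\chi(X_*)=1$. In the notation of (F5), this says that $\lv_{0l}$ lies in the span of $\lv_{0j}$ and $\lv_{jl}$, which is $\lV_*$. If $w'$ is the defect, it follows that $e\ot w'\in\lV_*$. Since $e\notin V_*$, we get $w'=0$.
\end{proof}

\subsection{A system that searches for integer points}

Let $G\in\BZ[n_1,\dots,n_d]$. For each monomial $F$ in $n_1,\dots,n_d$ of degree at most $\deg G$, introduce an unknown $z(F)$, and extend $z$ linearly to polynomials. Write $F^{(i)}$ for $F$ with $n_i$ replaced by $n_i+1$. With further unknowns $x_1,\dots,x_d,p,q,u,y,y',w,\tau$, consider the system
\begin{align}
x_i\,z(F)&=z(F^{(i)})\,x_i&&\text{for all $i$ and all these monomials $F$},\label{e1}\\
p\,z(F)&=0&&\text{for all these monomials $F\ne1$},\label{e2}\\
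z(G)\,q&=z(1)\,q\,\tau,\label{e3}\\
u&=z(1)+(x_1+\dots+x_d)\,u,\label{e4}\\
w&=p\,u\,q+y\,w\,y'.\label{e5}
\end{align}

\begin{lemma}\label{search}
Let $t>0$.
\begin{enumerate}
\item If $t\notin G(\BN^d)$, then $w=0$ in every solution near $t$ over any ring $M_k(\cO/\ep^m)$.
\item If $t\in G(\BN^d)$, then for all sufficiently large $k$ there is a solution near $t$ over $M_k(\cO)$ with $\det w\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be a word in $x_1,\dots,x_d$, and let $n\in\BN^d$ count its letters. By \eqref{e1} and \eqref{e2}, $pXz(F)=F(n)\,pz(1)X$ for all polynomials $F$ of degree at most $\deg G$. Multiplying \eqref{e3} by $pX$ on the left gives
\[
pXz(1)q\,\big(G(n)-\tau\big)=0 .
\]
The last factor is a unit, so $pXz(1)q=0$. As $\ep$ is nilpotent, iterating \eqref{e4} expresses $u$ as a finite sum of terms $Xz(1)$. Hence $puq=0$. Iterating \eqref{e5} then gives $w=0$.

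(2) Let $G(n)=t$. Choose a word $i_1\cdots i_j$ whose letters are counted by $n$, and let $n^{(l)}\in\BN^d$ count its first $l$ letters. Let $k\ge2j+2$, and name $2j+2$ of the standard basis vectors of $\BC^k$ as $\alpha_0,\dots,\alpha_j,\beta_0,\dots,\beta_j$. Let $e_1$ be the first standard basis vector. Define matrices by
\[
x_{i_l}\alpha_{l-1}=\alpha_l,\quad
x_{i_l}\beta_{l-1}=\beta_l,\quad
z(F)\alpha_l=F(n-n^{(l)})\,\beta_l,\quad
qe_1=\alpha_0,\quad
p\beta_j=e_1,
\]
with all other values on basis vectors equal to zero. Put $\tau=t$.

Both sides of \eqref{e1} send $\alpha_{l-1}$ to $F(n-n^{(l-1)})\beta_l$ if $i=i_l$, and they kill all other basis vectors. Equation \eqref{e2} holds because $n^{(j)}=n$. Equation \eqref{e3} holds because $G(n)=t$.

Let $y$ be the lower shift matrix and $y'$ its transpose. Multiply $x_i,z(F),p,q,y,y'$ by $\ep$; this preserves \eqref{e1}--\eqref{e3}. Solve \eqref{e4} and \eqref{e5} by the convergent series
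\[
u=\sum_{l\ge0}(x_1+\dots+x_d)^lz(1),\qquad w=\sum_{l\ge0}y^l(puq)y'^{\,l}.
\]
Then $puq=\operatorname{diag}(\ep^{j+3},0,\dots,0)$, and $w=\ep^{j+3}\operatorname{diag}(1,\ep^2,\dots,\ep^{2k-2})$.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} in the following form: a recursively enumerable set $E$ of positive integers is the set of positive values on $\BN^d$ of some nonzero $G\in\BZ[n_1,\dots,n_d]$.

Let $\cC_t$ be the configurations given by Proposition~\ref{staudt} for the system \eqref{e1}--\eqref{e5}. Let $T_0(t)$ be the associated tensors, with the combinatorial choices of \S\ref{sec:tensor} made independently of $t$. Use the $W_\nu$ and the $\gamma_s$ with $s$ not of the form $(\nu,1)$ as a basis of $L$. By Cramer's rule the numbers $b_{\nu j}^*(p)$ are given by elements of $\BQ(t)$ without poles at $t>0$. Hence so are the entries of $T_0(t)$.

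Put $T(t)=T_0(t)\bt I_2$. This tensor is concise, its third dimension is the largest, and
\[
T(t)^{\bt N}=T_0(t)^{\bt N}\bt I_{2^N}.
\]

If $t\in E$, then Lemma~\ref{search}(2) and Proposition~\ref{staudt}(1) give, for all large $N$, a realization over $M_{2^N}(\cO)$ whose defect has nonzero determinant. By Theorem~\ref{transfer}(a), (1) implies (3). Clearly (3) implies (2).

If $t\notin E$, then Lemma~\ref{search}(1) and Proposition~\ref{staudt}(2) show that all realizations over the rings $M_k(\cO/\ep^n)$ have defect zero. By Theorem~\ref{transfer}(b), condition (2) fails.
\end{proof}

For the corollaries, fix a recursively enumerable set $E$ that is not recursive, and take $T(t)$ as in Theorem~\ref{main}. Note that $E$ is infinite.

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Given a positive integer $t$, we can compute $T(t)$ and clear its denominators. An algorithm as in (1) would then decide membership in $E$. So would a bound as in (2), since border rank is computable. If the set in (3) were semialgebraic, so would be its preimage under the map $t\mapsto T(t)$ on $\mathbb R_{>0}$. But this preimage is the infinite discrete set $E$.
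\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attain}]
By \cite{CHNVZ}, for every real $r$ the set of tensors in $\BC^a\ot\BC^b\ot\BC^c$ with $\ark(T)\le r$ is Zariski closed. We have $\ark(T(t))\le c$ for the infinitely many $t\in E$, hence for all $t>0$. Conciseness gives $\ark(T(t))=c$. So every $T(t)$ satisfies the promise, and the infimum \eqref{eq:ark} is attained for $T(t)$ exactly when $t\in E$.
\end{proof}

\end{document}
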